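# Degeneration of $SL(r)$-bundles on an arbitrary nodal curve

Claude

*Autonomous unpublished manuscript*

## Introduction

Moduli spaces of bundles on a smooth curve are often studied by letting the curve acquire nodes. For $GL(r)$ the limit is the moduli space of semistable torsion free sheaves (see [Se1], [Si], [F]). For $SL(r)$ the difficulty is that a torsion free sheaf has no determinant at a node.

Let $\mathcal X\to B$ be a family of curves over a discrete valuation ring, with smooth generic fibre $\mathcal X_\eta$ and nodal closed fibre $X$. Let $\mathcal U_{\mathcal X}\to B$ be the moduli space of semistable sheaves of rank $r$. Fix a line bundle $\mathcal L_\eta$ on $\mathcal X_\eta$, with limit $L$ on $X$, and let
$$f:S\mathcal U_{\mathcal X}\to B$$
be the closure in $\mathcal U_{\mathcal X}$ of the locus of bundles with determinant $\mathcal L_\eta$. The problem is to describe the scheme $f^{-1}(0)$ and its moduli functor.

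Sun [S1] treated a curve $X$ with two smooth components and one node, over $\mathbb C$ and with $\mathcal X$ regular. There $f^{-1}(0)$ is reduced and seminormal, and its points are the sheaves $F$ for which there is an isomorphism on the smooth locus
$$\phi:\det F|_{X^0}\xrightarrow{\ \sim\ }L|_{X^0}.\tag{$*$}$$
For irreducible curves with one node, Nagaraj and Seshadri [NS] conjectured an intrinsic description of $f^{-1}(0)$. Sun [S2] determined its support for all irreducible stable curves, and left open whether it has embedded points. Bhosle [Bh] and Schmitt [Sc1], [Sc2] constructed moduli spaces that map onto this support. Other degenerations, not contained in $\mathcal U_{\mathcal X}$, are studied in [Ba], [BG], [MS] and [W].

We treat every nodal curve, every smoothing, every rank and every $\mathcal L_\eta$. For this summary, assume that the characteristic is zero and that $L$ is a line bundle. An edge $e$ of the dual graph is a branch at a node $xy=t^{m_e}$, and $\bar e$ is the other branch. Let $n_e$ be the number of non-free summands of $F$ at the node, and $\kappa_e$ the order of $\phi$ on the branch $e$. Then $F$ is a limit exactly when some $\phi$ as in $(*)$ satisfies
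$$\kappa_e+\kappa_{\bar e}=n_e,\qquad \sum_{e\in\delta}m_e\kappa_e>0\tag{$**$}$$
for all $e$ and all oriented cycles $\delta$ along which $F$ is not locally free, together with a gluing condition on the other cycles (see Proposition 2.7).

The main result (see Theorem 3.4) is that the normalization of $S\mathcal U_{\mathcal X}$ universally corepresents an explicit functor. It has rational singularities, and its closed fibre is reduced, seminormal and Cohen–Macaulay. Its points over a polystable sheaf $F$ are the possible vectors $\kappa$, and $f^{-1}(0)$ is reduced at $[F]$ exactly when $\kappa$ is unique. The functor has to be finer than $(*)$ even for the curves of [S1]: since $X^0$ is affine, $(*)$ imposes nothing on infinitesimal deformations.

We then decide when the normalization is needed. The fibre $f^{-1}(0)$ is reduced for all $r$ and $\mathcal L_\eta$ if and only if $\operatorname{Pic}^0(X)$ has no nontrivial character. If it has one and $X$ is stable, then $f^{-1}(0)$ is non-reduced for all large $r$, in every degree (see Theorem 4.3). If $X$ is irreducible with one node, with branches $p$ and $q$, then $f^{-1}(0)$ is reduced if and only if $\mathcal O(p-q)$ is not torsion of order at most $r-2$ (see Theorem 4.4). For every $r\ge4$ there is such a curve for which $f^{-1}(0)$ depends on the smoothing (see Theorem 4.5). So the scheme-theoretic form of the Nagaraj–Seshadri conjecture, as stated in [S2], is false in general.

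Section 1 studies the local model, Section 2 the deformations of sheaves with fixed determinant, Section 3 the moduli space, and Section 4 reducedness. The first three sections allow any characteristic. In positive residue characteristic, however, parts (3) and (4) of Theorem 3.4 are proved only on the stable locus.

Throughout, $D$ is a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and algebraically closed residue field $k$, and $B=\operatorname{Spec}D$.

## §1 Matrices attached to a graph

Let $\Gamma$ be a finite connected graph with vertex set $V$. Loops and multiple edges are allowed. Edges are oriented: $e$ has origin $o(e)$ and opposite $\bar e\ne e$. Let $\Gamma^+$ contain one edge from each pair $\{e,\bar e\}$. A *cycle* is an oriented closed path that repeats no vertex and contains no pair $e,\bar e$. Put
$$H_1=\Big\{(\gamma_e)\ \Big|\ \gamma_e=-\gamma_{\bar e}\in\mathbb Z,\ \sum_{o(e)=v}\gamma_e=0\text{ for all }v\Big\}.$$
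Every $\gamma\in H_1$ is a sum of cycles using only edges with $\gamma_e>0$. We call this a conformal decomposition.

Fix integers $m_e=m_{\bar e}>0$ and $b_e$ with $b_e+b_{\bar e}=rm_e$. Consider $r\times r$ matrices $P_e$ with
$$P_eP_{\bar e}=t^{m_e}I\quad\text{for all }e.\tag{1.1}$$
Let $\mu=[I|J]$ be a minor of $P_e$, of size $0\le|\mu|\le r$. Write $\mu^*$ for the signed minor $(-1)^{\sum I+\sum J}[J^c|I^c]$ of $P_{\bar e}$. For each cycle $\delta$ and each choice of minors $\mu_e$ of $P_e$ $(e\in\delta)$, impose
$$\prod_{e\in\delta}\mu_e=t^{c}\prod_{e\in\delta}\mu_e^*\qquad\text{if}\quad c:=\sum_{e\in\delta}\big(b_e-m_e(r-|\mu_e|)\big)\ge0.\tag{1.2}$$
Reversing $\delta$ and replacing $\mu_e$ by $\mu_e^*$ changes $c$ to $-c$. Let $\mathcal N=\operatorname{Spec}C$ be the $D$-scheme defined by (1.1) and (1.2).

Over $K$, Jacobi's identity gives $\mu^*\det P_e=t^{m_e(r-|\mu|)}\mu$. Hence $\mathcal N_K$ is the subvariety of $GL(r)^{\Gamma^+}$ defined by
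$$\prod_{e\in\Gamma^+}(t^{-b_e}\det P_e)^{\gamma_e}=1\qquad(\gamma\in H_1).$$
It is a coset of the normal subgroup $G$ defined by $\prod(\det g_e)^{\gamma_e}=1$. Since $H_1$ is saturated in $\mathbb Z^{\Gamma^+}$, the group $G$ is smooth over $D$ with connected reductive fibres.

By the straightening law [DEP], $\mathbb Z[GL(r)]$ has a basis of standard monomials $\det^p\mu_1\cdots\mu_s$. Here $p\in\mathbb Z$, and the $\mu_i$ are the minors of a standard bitableau with $r>|\mu_1|\ge\dots\ge|\mu_s|>0$. Those with $p=0$ form a basis of $\mathbb Z[SL(r)]$. The weight of such a monomial is $\lambda_j=p+\#\{i:|\mu_i|\ge j\}$.

Products over $e\in\Gamma^+$ give standard monomials $\beta$ on $GL(r)^{\Gamma^+}$, with weights $\lambda(\beta)=(\lambda_{e,j})$. The group $H_1$ acts freely on them by $\gamma\cdot\beta=\beta\prod(\det P_e)^{\gamma_e}$.

Let $a=(a_{e,j})$ be integers with $a_{e,1}\le\dots\le a_{e,r}$, such that the tuple $t^a$ of diagonal matrices lies in $\mathcal N(K)$. For $F\in K[\mathcal N_K]$, let $v_a(F)$ be the $t$-adic order of $F(gt^ah)\in K[G\times G]$. This is a valuation, because $k[G\times G]$ is a domain.

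**Lemma 1.1.** *If the $\beta$ lie in distinct $H_1$-orbits and $c_\beta\in K$, then*
$$v_a\Big(\sum c_\beta\beta\Big)=\min_\beta\big(\operatorname{ord}c_\beta+\langle\lambda(\beta),a\rangle\big).$$
*In particular these $\beta$ are linearly independent on $\mathcal N_K$.*

*Proof.* By the Cauchy–Binet formula, $\beta(gt^ah)=\sum_\omega t^{\langle\omega,a\rangle}\beta_\omega(g,h)$. Here $\lambda(\beta)-\omega$ is a sum of positive roots, and $\beta_\omega\in D[G\times G]$ has weight $\omega$ for right translation of $g$ by the diagonal torus $T$ of $G$. As $a$ is increasing, $\langle\omega,a\rangle\ge\langle\lambda(\beta),a\rangle$. This proves the inequality $\ge$, and allows us to discard the terms that do not attain the minimum.

Among the remaining weights choose $\lambda$ with $\lambda|_T$ maximal in the dominance order. The component of $T$-weight $\lambda$ is
$$\sum c_\beta\, t^{\langle\lambda(\beta),a\rangle}\beta_{\lambda(\beta)},$$
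summed over the $\beta$ with $\lambda(\beta)|_T=\lambda|_T$. These $\beta$ have distinct bitableaux of the same shape. The function $\beta_{\lambda(\beta)}$ is obtained by replacing each minor $[I|J]$ of size $i$ by $[I|1\dots i](g)\,[1\dots i|J](h)$. On a product of copies of $SL(r)$ these functions are distinct standard monomials, so they are independent modulo $t$. ∎

Put $\psi(\lambda)=\sum_{e\in\Gamma^+}m_e\sum_j\max(0,-\lambda_{e,j})$ and $\hat\beta=t^{\psi(\lambda(\beta))}\beta$. For a single edge and $\beta=\det^p\mu_1\cdots\mu_s$, let $\mu_i=\det P_e$ for $i\le0$, and let $\mu_i$ be the empty minor for $i>s$. Jacobi's identity gives
$$\hat\beta=\prod_{i\le-p}\mu_i^*\prod_{i>-p}\mu_i.\tag{1.3}$$
The next lemma is a form of Strickland's standard monomial theorem.

**Lemma 1.2.** *The $\hat\beta$ form a $D$-basis of the ring $C_0$ defined by (1.1) alone.*

*Proof.* It suffices to treat the graph with two vertices and one pair of edges. By [St], the ring $C_0/tC_0=k[P,Q]/(PQ,QP)$ is reduced. The points with $\operatorname{rk}P+\operatorname{rk}Q=r$ are dense in its spectrum and lift to $D$-points. So the $t$-power torsion $J$ of $C_0$ lies in $tC_0$. Hence $J=tJ$ and $J=0$.

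Thus $C_0\subset K[GL(r)]$, and $C_0$ contains the $\hat\beta$ by (1.3). Conversely, $v_a\ge0$ on $C_0$ if all $a_j\in\{0,m_e\}$. Given $\beta$, take $a_j=m_e$ exactly when $\lambda_j(\beta)<0$. By Lemma 1.1, the coefficient of $\beta$ in any element of $C_0$ is divisible by $t^{\psi(\lambda(\beta))}$. ∎

**Proposition 1.3.** *The ring $C$ is flat over $D$, and $C/tC$ is reduced.*

*Proof.* We may assume $C\ne tC$. Then $\sum_{e\in\delta}b_e\ge0$ for every cycle $\delta$, by (1.2) for the reversed cycle and empty minors.

Fix $\beta$, of weight $\lambda$. On $\mathcal N_K$ we have $\widehat{\gamma\cdot\beta}=t^{\Psi(\gamma)}\beta$, where
$$\Psi(\gamma)=\sum_{e\in\Gamma^+}\Psi_e(\gamma_e),\qquad \Psi_e(z)=b_ez+m_e\sum_j\max(0,-\lambda_{e,j}-z).$$
Each $\Psi_e$ is convex. Up to a bounded function, $\Psi(\gamma)$ is the sum of $\gamma_eb_e$ over all edges with $\gamma_e>0$. That sum is nonnegative by conformal decomposition. So $\Psi$ attains its minimum on $H_1$, say at $\gamma^0$. We now use the optimality criterion for minimum cost flows.

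Given $\gamma\neq\gamma^0$, let $\delta$ be a cycle in a conformal decomposition of $\gamma^0-\gamma$. By convexity,
$$\Psi(\gamma+\delta)-\Psi(\gamma)\le\Psi(\gamma^0)-\Psi(\gamma^0-\delta)\le0.$$
By (1.3), the elements $\widehat{\gamma\cdot\beta}$ and $\widehat{(\gamma+\delta)\cdot\beta}$ have the form $\omega\prod_{e\in\delta}\mu_e^*$ and $\omega\prod_{e\in\delta}\mu_e$, with $\omega\in C_0$. The exponent $c$ of these minors is $\Psi(\gamma+\delta)-\Psi(\gamma)$. So (1.2) for the reversed cycle makes the first element a $D$-multiple of the second in $C$. By induction, $\widehat{\gamma\cdot\beta}$ is a $D$-multiple of $\widehat{\gamma^0\cdot\beta}$.

Choose in each orbit one $\beta$ for which $\gamma=0$ minimizes $\Psi$. The chosen $\hat\beta$ span $C$, and they are independent by Lemma 1.1. So they form a $D$-basis of $C$.

Let $\Pi$ be the finite set of those $a$ for which $0\le a_{e,j}\le m_e$. For $a\in\Pi$ we have $v_a\ge0$ on $C$. We claim that each chosen $\hat\beta$ has $v_a(\hat\beta)=0$ for some $a\in\Pi$.

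For $e\in\Gamma^+$, give $e$ the length $\Psi_e(1)-\Psi_e(0)$ and $\bar e$ the length $\Psi_e(-1)-\Psi_e(0)$. By minimality and convexity, no closed path has negative length. Let $h(v)$ be the distance from a fixed vertex to $v$. Then $dh(e)=h(o(\bar e))-h(o(e))$ is at most the length of $e$, for every $e$. For $e\in\Gamma^+$ this says
$$m_e\#\{j:\lambda_{e,j}<0\}\le b_e-dh(e)\le m_e\#\{j:\lambda_{e,j}\le0\}.$$
So there are increasing integers $a_{e,j}\in[0,m_e]$ with sum $b_e-dh(e)$, equal to $0$ where $\lambda_{e,j}>0$ and to $m_e$ where $\lambda_{e,j}<0$. Then $a\in\Pi$ and $\langle\lambda,a\rangle=-\psi(\lambda)$, which proves the claim.

Let $\mathfrak q_a\subset C/tC$ be the prime ideal $\{v_a>0\}/tC$. By Lemma 1.1, it is spanned by the basis elements with $\psi(\lambda)+\langle\lambda,a\rangle>0$. The claim gives $\bigcap_{a\in\Pi}\mathfrak q_a=0$. ∎

As in [AB], we now view the total space of the degeneration as an embedding of a reductive group. We use the following consequence of [HT]. In a normal $H\times H$-equivariant embedding of a connected reductive group $H$, every irreducible $H\times H$-stable closed subvariety is normal and Cohen–Macaulay, and has rational singularities in characteristic zero.

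We also use Swan's criterion [Sw]: a reduced ring is seminormal if and only if $y^3=z^2$ implies $(y,z)=(x^2,x^3)$ for some $x$. This $x$ is unique.

**Theorem 1.4.** *The scheme $\mathcal N$ is normal and flat over $B$. Its closed fibre is reduced, Cohen–Macaulay and seminormal. If $\operatorname{char}k=0$, then $\mathcal N$ has rational singularities.*

*Proof.* A flat $B$-scheme of finite type with normal generic fibre and reduced closed fibre is normal. So $\mathcal N$ is normal by Proposition 1.3.

Let $\mathcal M$ be defined by the same equations over $k[t]$. It has the same fibre at $t=0$, and it is flat and normal by the case $D=k[[t]]$. Its open set $t\ne0$ is a connected reductive subgroup $H\subset\mathbb G_m\times GL(r)^{\Gamma^+}$. Left and right translations act linearly on $(t,P_e,P_{\bar e})$, so $\mathcal M$ is an equivariant embedding of $H$. This gives the Cohen–Macaulay property. It also gives the last assertion, since then $D=k[[t]]$ and $\mathcal N\to\mathcal M$ is a regular morphism.

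Put $\bar C=C/tC$. Its minimal primes are among the $\mathfrak q_a$, and the corresponding quotients are normal by [HT]. Doubling all $m_e$ and $b_e$ changes neither $\bar C$ nor its basis. The ideal $\mathfrak q_a+\mathfrak q_{a'}$ is the prime $\mathfrak q_{a+a'}$ for the doubled data. All these ideals are spanned by subsets of one basis. Hence $\bar C$ is the equalizer of
$$\prod\bar C/\mathfrak q_a\rightrightarrows\prod\bar C/(\mathfrak q_a+\mathfrak q_{a'}),$$
where $\mathfrak q_a$ and $\mathfrak q_{a'}$ run over the minimal primes. The first product is normal and the second is reduced, so Swan's criterion holds for $\bar C$. ∎

## §2 Sheaves with fixed determinant on a nodal curve

Let $\mathcal X\to B$ be flat and projective, with smooth generic fibre of genus $g\ge2$. Assume that the closed fibre $X$ is a connected singular nodal curve. Let $\nu:\tilde X=\coprod\tilde X_v\to X$ be its normalization and $\Gamma$ its dual graph. An edge $e$ is a point $p_e\in\tilde X_{o(e)}$ over a node.

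Let $\mathcal X^0$ and $X^0$ be the complements of the nodes. Let $\mathcal X_v\subset\mathcal X^0$ be the complement of the components of $X$ other than the one indexed by $v$. The completed local ring of $\mathcal X$ at a node is $D[[x_e,x_{\bar e}]]/(x_ex_{\bar e}-t^{m_e})$, where $x_e$ is a parameter at $p_e$.

Let $\mathcal L_\eta$ be a line bundle of degree $d$ on $\mathcal X_\eta$. Extend it to a reflexive sheaf $\mathcal L$ on $\mathcal X$. Then $L=\mathcal L|_X$ is torsion free. A *family* $F$ is a flat family of torsion free sheaves, of rank $r$ on every component and with Euler characteristic $\chi=d+r(1-g)$.

A *test ring* is a complete noetherian local $D$-algebra $A$ with residue field $k$. A *point* of $A$ is a local $D$-homomorphism $A\to D'$, where $D'$ is the valuation ring of a finite extension $K'$ of $K$. If $A$ is reduced and $D$-flat, an element killed by all points is zero.

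Put $\mathcal O_{A,e}=A[[x_e,x_{\bar e}]]/(x_ex_{\bar e}-t^{m_e})$, and let $\hat F$ be the completion at the node of a family over $A$. A *frame* consists of two rows $\mathbf f_e,\mathbf f_{\bar e}$ of $r$ elements of $\hat F$, and matrices $P_e,P_{\bar e}$ over $A$ satisfying (1.1), such that
$$x_e\mathbf f_{\bar e}=\mathbf f_eP_e,\quad x_{\bar e}\mathbf f_e=\mathbf f_{\bar e}P_{\bar e},\quad \hat F=\mathbf f_eA[[x_e]]^r\oplus\mathbf f_{\bar e}A[[x_{\bar e}]]^r.\tag{2.1}$$
Conversely, for any matrices satisfying (1.1), the two relations present an $A$-flat module with this decomposition. This description is due to Faltings [F]. We include a proof of the form we need.

**Lemma 2.1.** *Frames exist, and they lift along surjections $A'\to A$ of test rings with $A$ artinian.*

*Proof.* Over $k$ we have $\hat F\cong\hat{\mathcal O}^{\,r-n}\oplus\hat{\mathfrak m}^{\,n}$ for some $n=n_e(F)$, by [Se1]. This module has a frame with $P_e=\operatorname{diag}(1^{r-n},0^n)$ and $P_{\bar e}=0$.

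It remains to treat a small extension with kernel $(\epsilon)$. Write $x,y,\mathbf f,\mathbf g,P,Q$ for the data at $e$ and $\bar e$, and lift them arbitrarily. The decomposition in (2.1) persists by flatness, and
$$x\mathbf g-\mathbf fP=\epsilon\big(\mathbf f\alpha_1(x)+\mathbf g\alpha_2(y)\big),\qquad y\mathbf f-\mathbf gQ=\epsilon\big(\mathbf f\beta_1(x)+\mathbf g\beta_2(y)\big).$$
Add $\epsilon\alpha_1(0)$ to $P$ and subtract $\epsilon\mathbf f(\alpha_1-\alpha_1(0))/x$ from $\mathbf g$. This removes $\alpha_1$ and otherwise changes only $\beta_1$. Remove $\beta_2$ in the same way. Now multiply the first equation by $y$ and take the $\mathbf g$-component. We get $t^{m_e}-QP=\epsilon y\alpha_2(y)$, so $QP=t^{m_e}$ and $\alpha_2=0$. By symmetry, $PQ=t^{m_e}$ and $\beta_1=0$. ∎

Fix frames of $\mathcal L$, scaled so that $x_e\ell_{\bar e}=t^{l_e}\ell_e$. Then $l_e+l_{\bar e}=m_e$.

For artinian $A$ we consider isomorphisms $\phi:\det F\to\mathcal L$ on $\mathcal X^0_A$. For general $A$, such a $\phi$ means a compatible system over the artinian quotients. The group $(A^*)^V$ acts on $\phi$ by rescaling on the components.

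**Definition 2.2.** Choose frames of $F$. We call $\phi$ *admissible* if the following hold.

(a) On each punctured branch,
$$\phi(\wedge^r\mathbf f_e)=u_e\,x_e^{j_e}\,w_e\,\ell_e,$$
where $u_e\in A^*$, $j_e+j_{\bar e}=r-1$, and $w_e=w_{\bar e}$ is a unit of $\mathcal O_{A,e}$.

(b) Put $b_e=l_e+m_ej_{\bar e}$. For all $\delta$, $\mu_e$ and $c\ge0$ as in (1.2),
$$\prod_{e\in\delta}u_e\mu_e=t^c\prod_{e\in\delta}u_{\bar e}\mu_e^*.$$

By successive approximation, every unit of $\mathcal O_{A,e}$ is a constant times a product $w'(x_e)w''(x_{\bar e})$ of power series with constant term $1$. For artinian $A$, every unit of $A((x))$ factors uniquely as $ux^jw^+w^-$, with $w^+\in1+xA[[x]]$ and $w^-\in1+x^{-1}\mathfrak m_A[x^{-1}]$. Apply this to $\phi(\wedge^r\mathbf f_e)/\ell_e$. Then (a) says that $j_e+j_{\bar e}=r-1$ and $w_e^-=w_{\bar e}^+(t^{m_e}/x_e)$.

So $j_e$ and $u_e/u_{\bar e}$ are determined by $\phi$ and the frames. Apart from the condition on the $j_e$, admissibility is the vanishing of certain elements of $A$, compatibly with base change. In particular, *over a reduced $D$-flat test ring, admissibility can be checked on points*.

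Now let $A=D'$, and let $\Phi:\det F_{K'}\to\mathcal L_{K'}$ be an isomorphism on the generic fibre. Its divisor on $\mathcal X_v\otimes D'$ is a multiple of the closed fibre. So $c_v^{-1}\Phi$ is an isomorphism there for some $c_v\in K'^*$. We say that the resulting $\phi$ is *induced* by $\Phi$. Up to $(D'^*)^V$ it depends only on $F$.

**Lemma 2.3.** *Over $D'$, and for any frames, $\phi$ is admissible if and only if it is induced by some $\Phi$.*

*Proof.* The ring $\mathcal O_{D',e}$ is a surface singularity of type $A$. The principal divisors supported on its closed fibre are generated by those of $x_e$ and of a uniformizer of $D'$. So the units of $\mathcal O_{D',e}[1/t]$ are the products $c\,x_e^jw$ with $c\in K'^*$ and $w\in\mathcal O_{D',e}^*$.

Let $\Phi_e:\wedge^r\hat F[1/t]\to\hat{\mathcal L}[1/t]$ be an isomorphism, and write $\Phi_e(\wedge^r\mathbf f_e)=c\,x_e^{j_e}w\,\ell_e$. With $j_{\bar e}=r-1-j_e$, the relations (2.1) give
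$$\Phi_e(\wedge^r\mathbf f_{\bar e})=c\,t^{-b_e}\det P_e\cdot x_{\bar e}^{j_{\bar e}}w\,\ell_{\bar e}.$$
Hence, for given $c_v\in K'^*$, the maps $c_v\phi$ come from such a $\Phi_e$ at every node if and only if (a) holds and
$$c_{o(\bar e)}u_{\bar e}=c_{o(e)}u_e\,t^{-b_e}\det P_e\quad\text{for all }e.$$
These equations can be solved for the $c_v$ if and only if $\prod_{e\in\delta}u_et^{-b_e}\det P_e=\prod_{e\in\delta}u_{\bar e}$ for all cycles. By Jacobi's identity, this is (b). So an induced $\phi$ is admissible.

Conversely, let $\phi$ be admissible, and choose $c_v$ and $\Phi_e$ as above. Put $\mathcal H=\mathcal Hom(\wedge^rF,\mathcal L_{D'})$. After multiplying by a power of $t$, we have $c_v\in D'$ and $\Phi_e\in\hat{\mathcal H}$. These sections glue modulo each $t^i$. By the theorem on formal functions, they come from a nonzero global section of $\mathcal H$. On the generic fibre it is a nonzero map between line bundles of degree $d$, hence an isomorphism. ∎

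We call frames *normal* for $\phi$ if $\phi$ is admissible with $u_e=w_e=1$. Their matrices then define an $A$-valued point of $\mathcal N$.

**Lemma 2.4.** *Frames for which $\phi$ is admissible can be changed into normal ones. If they are normal modulo an ideal, they need not be changed modulo that ideal.*

*Proof.* We use the notation of the proof of Lemma 2.1. For $h\in GL(r,A[[x]])$ with $h(0)=I$, put
$$\mathbf f'=\mathbf fh,\qquad \mathbf g'=\mathbf g+\mathbf f\,\frac{h-I}{x}\,P.$$
These rows generate $\hat F$ and satisfy the same relations. So they form a frame with the same matrices. On the $y$-branch, $\mathbf g'=\mathbf g\big(I+y^{-1}Q\frac{h-I}{x}P\big)$. By the identity $\det(I+MN)=\det(I+NM)$, this matrix has determinant $\det h(t^{m_e}/y)$. Thus $w_e$ is multiplied by $\det h$. Doing this on both branches, we reach $w_e=1$.

Next replace each $\mathbf f_e$ by $\mathbf f_eg_e$, where $g_e=\operatorname{diag}(u_e^{-1},1,\dots,1)$. Then $P_e$ becomes $g_e^{-1}P_eg_{\bar e}$. The minors $\mu_e$ and $\mu_e^*$ are multiplied by units whose ratio is $u_e/u_{\bar e}$. So (b) becomes (1.2). ∎

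Let $R$ be the usual open subscheme of the relative Quot scheme. It parametrizes semistable families with a quotient map $\mathcal O(-N)^{\oplus M}\to F$ that gives a basis of $H^0(F(N))$. Here $N$ is so large that every semistable sheaf occurs and $H^1(F(N))=0$. The next proof follows the gluing argument of [NS, Proposition 4.1] and [S1, Lemma 1.4].

**Lemma 2.5.** *Let $A'\to A$ be a surjection of test rings with $A$ artinian. Let $(F,\phi)$ over $A$ have normal frames, and let $(P'_e)\in\mathcal N(A')$ lift their matrices. Then $(F,\phi)$ and the frames lift to $A'$, as normal frames with matrices $P'_e$. If $F$ is given by an element of $R(A)$, that element lifts too.*

*Proof.* We may assume that $A'$ is artinian. Since $X^0$ is affine, the bundle $F|_{\mathcal X^0_A}$ and the map $\phi$ lift to $F'^0$ and $\phi'$. Lift the basis $\mathbf f_e$ to a basis $\mathbf f'_e$ of $F'^0$ over $A'((x_e))$. Rescale its first vector so that $\phi'(\wedge^r\mathbf f'_e)=x_e^{j_e}\ell_e$.

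Use these bases to glue $F'^0$ to the modules presented by (2.1) with matrices $P'_e$. This is possible by formal gluing of coherent sheaves [Ar, Theorem 2.6]. The quotient map lifts because $H^1(F(N))=0$. ∎

**Corollary 2.6.** *Admissibility does not depend on the frames of $F$ and $\mathcal L$, or on the coordinates $x_e$.*

*Proof.* We may assume that $A$ is artinian and that $\phi$ has normal frames for one choice. Let $P\in\mathcal N(k)$ be the reduction of their matrices. Extend $\hat{\mathcal O}_{\mathcal N,P}\to A$ to a surjection from a power series ring $A'$ over $\hat{\mathcal O}_{\mathcal N,P}$. By Theorem 1.4 and excellence, $A'$ is reduced and $D$-flat.

Lift $(F,\phi)$ by Lemma 2.5, and lift the frames of the second choice by Lemma 2.1. By Lemma 2.3, the lift is admissible for the second choice at every point of $A'$. So it is admissible over $A'$, and hence over $A$. ∎

For a sheaf $F$ on $X$, let $F_v$ be the restriction of $\nu^*F/\text{torsion}$ to $\tilde X_v$. An isomorphism $\phi$ on $X^0$ is a collection of rational maps $\det F_v\to L_v$. Let $\kappa_e$ be the order of $\phi$ at $p_e$, so that
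$$\det F_v\cong L_v\Big(-\sum_{o(e)=v}\kappa_ep_e\Big).\tag{2.2}$$
The vector $\kappa$, which we call the *invariant* of $\phi$, determines $\phi$ up to $(k^*)^V$. Put $\varepsilon_e=0$ if $L$ is free at the node, and $\varepsilon_e=l_{\bar e}$ otherwise. For a cycle $\delta$, put
$$s(\delta)=\sum_{e\in\delta}(m_e\kappa_e+\varepsilon_e).$$
At a node where $F$ is free, choose a generator $\omega$ of $\det\hat F$. Let $u_e$ be the leading coefficient of $\phi(\omega)/\ell_e\in k((x_e))$.

**Proposition 2.7.** *Over $k$, an isomorphism $\phi$ is admissible if and only if:*

1. *$\kappa_e+\kappa_{\bar e}=n_e(F)-n_e(L)$ for all $e$;*
2. *$s(\delta)>0$ whenever $F$ is not free at some node of $\delta$;*
3. *$s(\delta)=0$ and $\prod_{e\in\delta}u_e=\prod_{e\in\delta}u_{\bar e}$ whenever $F$ is free at all nodes of $\delta$.*

*Proof.* Use the diagonal frames from the proof of Lemma 2.1. Let $\rho_e=\operatorname{rk}P_e$, so that $\rho_e+\rho_{\bar e}=r-n_e(F)$. Define $\rho^L_e\in\{0,1\}$ in the same way for $L$. The element $x_e^{-\rho_e}\wedge^r\mathbf f_e$ generates $\det F_v$ at $p_e$, so $\kappa_e=j_e-\rho_e+\rho_e^L$. Over $k$, condition (a) only says $j_e+j_{\bar e}=r-1$, and this is (1).

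Assume (1). Then, with $\bar\delta$ the reversed cycle,
$$s(\delta)+s(\bar\delta)=\sum_{e\in\delta}m_en_e(F),\qquad c=-s(\delta)+\sum_{e\in\delta}m_e(|\mu_e|-\rho_e).\tag{2.3}$$
Suppose that (b) holds, and take the nonzero minors of sizes $\rho_e$. This shows $s(\delta)\ge0$. If $s(\delta)=0$, it also shows $\mu_e^*\ne0$, so that $F$ is free along $\delta$, and the equation reads $\prod u_e=\prod u_{\bar e}$. With (2.3), this gives (2) and (3).

Conversely, assume (2) and (3). If an equation in (b) has nonzero left side, then $|\mu_e|\le\rho_e$. So $c=s(\delta)=0$ and $|\mu_e|=\rho_e$, and the equation is the one in (3). If its right side is nonzero, then $c=0$, and we apply the same argument to $\bar\delta$. ∎

Let $\Sigma(F)$ be the set of invariants of admissible isomorphisms. By (1) and (2.2), two of its elements differ by an element of
$$\Lambda(X)=\Big\{\gamma\in H_1\ \Big|\ \mathcal O_{\tilde X_v}\Big(\sum_{o(e)=v}\gamma_ep_e\Big)\text{ is trivial for all }v\Big\}.$$
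The form $\sum_{\Gamma^+}m_e\gamma_e\gamma'_e$ is positive definite, so the numbers $s(\delta)$ determine $\kappa\in\Sigma(F)$. They are bounded by (2.3). Hence $\Sigma(F)$ is finite.

**Theorem 2.8.** *Let $z\in R(k)$, with sheaf $F_z$, and let $\kappa\in\Sigma(F_z)$. There is a quotient $\mathcal O_\kappa=\hat{\mathcal O}_{R,z}/\mathfrak p_\kappa$ with the following properties.*

1. *A map of test rings $\hat{\mathcal O}_{R,z}\to A$ factors through $\mathcal O_\kappa$ if and only if its family has an admissible $\phi$ whose reduction has invariant $\kappa$. This $\phi$ is unique up to $(A^*)^V$.*
2. *Let $P\in\mathcal N(k)$ be given by normal frames of $F_z$ for an admissible isomorphism with invariant $\kappa$. Then*
$$\mathcal O_\kappa[[y_1,\dots,y_a]]\cong\hat{\mathcal O}_{\mathcal N,P}[[y'_1,\dots,y'_{a'}]]$$
*over $D$, for some $a$ and $a'$.*

*Proof.* (1) It suffices to treat artinian $A$. Fix frames over $\hat{\mathcal O}_{R,z}$. Together with $\kappa$, they determine the $j_e$.

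Given units $u_e\in A^*$, define a line bundle $N(u)$ on $\mathcal X_A$ by gluing $\mathcal Hom(\det F,\mathcal L)$ on $\mathcal X^0_A$ to the free modules $\mathcal O_{A,e}$. On the branch $e$, the generator is identified with the map $\wedge^r\mathbf f_e\mapsto u_ex_e^{j_e}\ell_e$. An isomorphism $\phi$ satisfying (a) with these $u_e$ is the same as a trivialization of $N(u)$.

Choose a spanning tree. By rescaling $\phi$ and moving constants into $w_e$, we can arrange $u_e=1$ except for the edges of $\Gamma^+$ outside the tree. The remaining $u_e$ are invariants of $\phi$ modulo $(A^*)^V$. They define an element of the completion $\hat T$ of the torus $H^1(\Gamma,\mathbb G_m)$ at the point determined by $\kappa$.

The deformation functor of the line bundle $\mathcal O_X$ is pro-representable. So the triviality of $N(u)$ and the equations (b) define a closed formal subscheme $Y\subset\operatorname{Spf}\hat{\mathcal O}_{R,z}\times\hat T$. The map $H^1(\Gamma,k)\to H^1(X,\mathcal O_X)$ is injective. Hence $Y\to\operatorname{Spf}\hat{\mathcal O}_{R,z}$ is injective on tangent spaces, and is a closed immersion. A trivialization of $N(u)$ is unique up to $A^*$. This proves (1).

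(2) Put $\hat C=\hat{\mathcal O}_{\mathcal N,P}$ and $A_1=\hat C/(t,\mathfrak m^2)$. Lemma 2.5 gives an object with normal frames over $A_1$, and hence a map $\mathcal O_\kappa\to A_1$. Extend it to a surjection $A_2=\mathcal O_\kappa[[y_1,\dots,y_a]]\to A_1$. By (1), Lemma 2.1, Corollary 2.6 and Lemma 2.4, the isomorphism $\phi$ and its normal frames lift to $A_2$. Their matrices give a map $\hat C\to A_2$ lifting $\hat C\to A_1$. In particular, every $D$-derivation $\hat C\to k$ extends to $A_2$.

We show that $\hat C\to A_2$ is formally smooth. Let $A'\to A$ be a small extension, with compatible maps $\alpha:A_2\to A$ and $\hat C\to A'$. By Lemma 2.5 and (1), the restriction of $\alpha$ to $\mathcal O_\kappa$ lifts to $A'$. So $\alpha$ lifts. On $\hat C$, the lift differs from the given map by a derivation. We extend this derivation to $A_2$ and subtract it. ∎

## §3 The limit of the moduli spaces of semistable $SL(r)$-bundles

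We recall the following from [Si] and [La]. The good quotient $\mathcal U_{\mathcal X}=R/\!/PGL(M)$ is projective over $B$. Its $k$-points are the polystable sheaves on $X$. Over the stable locus, $R$ is a $PGL(M)$-torsor.

Let $Z_\eta\subset R_\eta$ be the smooth subscheme where the determinant is $\mathcal L_\eta$. Let $Z\subset R$ be its closure and $\tilde Z$ the normalization of $Z$. The quotient of $Z_\eta$ is the fibre of $\det:\mathcal U_{\mathcal X_\eta}\to\operatorname{Pic}^d$ over $\mathcal L_\eta$. This holds in every characteristic, because the determinant becomes a product fibration after the flat base change $\operatorname{Pic}^0\to\operatorname{Pic}^d$, $\xi\mapsto\mathcal L_\eta\otimes\xi^r$.

So the generic fibre of $f:S\mathcal U_{\mathcal X}\to B$ is a normal variety of dimension $(r^2-1)(g-1)$. Let $\widetilde{S\mathcal U}_{\mathcal X}$ be the normalization of $S\mathcal U_{\mathcal X}$.

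**Lemma 3.1.** *Let $z\in R(k)$. The points of $\tilde Z$ over $z$ correspond to the elements $\kappa\in\Sigma(F_z)$, and their completed local rings are the $\mathcal O_\kappa$. For $\kappa\ne\kappa'$, the ideal $\mathfrak p_\kappa+\mathfrak p_{\kappa'}$ contains a power of $t$.*

*Proof.* Let $\mathfrak a$ be the ideal of $Z$ in $\hat{\mathcal O}_{R,z}$. The quotient by $\mathfrak a$ is reduced and $D$-flat. Each $\mathcal O_\kappa$ is a $D$-flat normal domain, by Theorems 1.4 and 2.8.

A point $\hat{\mathcal O}_{R,z}\to D'$ kills $\mathfrak a$ if and only if $\det F_{K'}\cong\mathcal L_{K'}$. By Lemma 2.3, this holds if and only if the point kills some $\mathfrak p_\kappa$, and then $\kappa$ is unique. Therefore $\mathfrak a=\bigcap\mathfrak p_\kappa$, and no point kills $\mathfrak p_\kappa+\mathfrak p_{\kappa'}$. This proves the last assertion. It also shows that the $\mathfrak p_\kappa$ are the minimal primes over $\mathfrak a$. The lemma follows, since normalization commutes with completion. ∎

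**Definition 3.2.** Let $S$ be of finite type over $B$. Then $S\mathcal U^\natural_{\mathcal X}(S)$ is the set of isomorphism classes of semistable families $F$ on $\mathcal X_S$, together with line bundles $M_v$ on $S$ and isomorphisms
$$\phi_v:\det F|_{\mathcal X_v\times_BS}\to\mathcal L\boxtimes M_v\qquad(v\in V).$$
We require that $(\phi_v)$ become admissible under every $B$-morphism $\operatorname{Spec}A\to S$ with $A$ an artinian test ring.

Over $K$ this is the usual functor of bundles with determinant $\mathcal L_\eta$.

Choose sections $\sigma_v$ of $\mathcal X_v\to B$. Restriction to $\sigma_v$ identifies $M_v$ with $\sigma_v^*(\det F\otimes\mathcal L^{-1})$. So two structures $(\phi_v)$ on the same $F$ differ by units $h_v$ on $\mathcal X_v\times_BS$ that equal $1$ along $\sigma_v$. We identify the two structures when all $h_v=1$.

**Proposition 3.3.** *The scheme $\tilde Z$ represents the functor of morphisms $S\to R$ together with a structure $(\phi_v)$ as in Definition 3.2.*

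*Proof.* We first construct the universal structure. On the generic fibre of the normal scheme $\mathcal X_v\times_B\tilde Z$ there is a unique $\phi_v$ that is the identity along $\sigma_v$. The fibres of $\mathcal X_v\to B$ are geometrically integral, so the divisor of $\phi_v$ is pulled back from $\tilde Z$. Restriction to $\sigma_v$ shows that this divisor is zero.

By Lemma 2.3, the structure $(\phi_v)$ is admissible with invariant $\kappa$ at every point of $\mathcal O_\kappa$. So it is admissible over $\mathcal O_\kappa$, and satisfies Definition 3.2.

Now let $S\to R$ and $(\phi_v)$ be given. The scheme $T=S\times_R\tilde Z$ is finite over $S$, and $T_\eta=S_\eta$. It carries two structures, which differ by units $h_v$. Their invariants $\kappa$ (from $S$) and $\kappa'$ (from $\tilde Z$) differ by the orders of the $h_v$ at the points $p_e$. These orders are locally constant on the closed fibre $T_0$, since the orders of both $h_v$ and $h_v^{-1}$ are upper semicontinuous. So the locus $T''$ where $\kappa\ne\kappa'$ is open and closed in $T_0$.

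At a closed point of $T_0$ over $s\in S$, the completed local ring of $T$ is $\hat{\mathcal O}_{S,s}/\mathfrak p_{\kappa'}\hat{\mathcal O}_{S,s}$. Also $\mathfrak p_\kappa\hat{\mathcal O}_{S,s}=0$, by Theorem 2.8. By Lemma 3.1, $t$ is therefore nilpotent near $T''$. Hence $T''$ is open and closed in $T$.

Its complement $T'$ is finite over $S$. It has one point over each closed point of $S_0$, with the same completed local ring. So $T'\cong S$, and this gives the only possible lift $S\to\tilde Z$.

On $T'$ we have $h_v=1$ over the generic fibre, because $\mathcal X_\eta$ is proper. We also have $h_v=1$ over all infinitesimal neighbourhoods of closed points of $S_0$, by the uniqueness in Theorem 2.8. Thus $h_v=1$. ∎

**Theorem 3.4.** *Let $\mathcal X\to B$ be any family as in §2, with any polarization, any rank $r$ and any $\mathcal L_\eta$.*

1. *$\widetilde{S\mathcal U}_{\mathcal X}$ is flat and projective over $B$, and corepresents $S\mathcal U^\natural_{\mathcal X}$. Its closed fibre is reduced, of pure dimension $(r^2-1)(g-1)$.*
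2. *Its points over a polystable sheaf $F$ on $X$ correspond bijectively to $\Sigma(F)$. In particular, $[F]\in f^{-1}(0)$ if and only if some $\phi$ satisfies the conditions of Proposition 2.7.*

*The following hold everywhere if $\operatorname{char}k=0$, and over the stable locus in any characteristic.*

3. *$\widetilde{S\mathcal U}_{\mathcal X}$ universally corepresents $S\mathcal U^\natural_{\mathcal X}$. Its closed fibre is seminormal and Cohen–Macaulay. If $\operatorname{char}k=0$, then $\widetilde{S\mathcal U}_{\mathcal X}$ has rational singularities.*
4. *Let $F$ be polystable with $[F]\in f^{-1}(0)$. Then $f^{-1}(0)$ is reduced at $[F]$ if and only if $S\mathcal U_{\mathcal X}$ is normal at $[F]$, if and only if $\Sigma(F)$ has exactly one element.*

*Proof.* By Lemma 3.1 and Theorem 2.8, the scheme $\tilde Z$ has the properties listed for $\mathcal N$ in Theorem 1.4. Indeed, for excellent local rings these properties are unaffected by completion and by adjoining power series variables (for seminormality see [GT]).

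(1) Since $\tilde Z\to R$ is finite and equivariant, the good quotient $\tilde Z/\!/PGL(M)$ exists and is finite over $\mathcal U_{\mathcal X}$ (see [Se2]). It is normal and flat, and has the same generic fibre as $S\mathcal U_{\mathcal X}$. So it is $\widetilde{S\mathcal U}_{\mathcal X}$.

Every family comes from $R$ locally on its base, uniquely up to the group action. So Proposition 3.3 shows that the quotient corepresents the functor.

Let $A$ be the ring of the preimage in $\tilde Z$ of an affine open set, and $A^{\rm inv}$ its ring of invariants. As $A$ is $D$-flat, $A^{\rm inv}/tA^{\rm inv}$ embeds in $A/tA$. Hence it is reduced.

(2) The $k$-points of the quotient are the closed orbits. By finiteness, the closed orbits over $[F]$ are the orbits lying over the closed orbit of $F$ in $R$. The stabilizer $\operatorname{Aut}(F)/k^*$ is connected, so it acts trivially on the finite fibre $\Sigma(F)$.

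(3) Over the stable locus the quotient map is a $PGL(M)$-torsor, and the assertions follow from those for $\tilde Z$. In characteristic zero, taking invariants commutes with base change, which gives universality. Seminormality passes to invariants by the uniqueness in Swan's criterion. Rational singularities pass to invariants by Boutot's theorem [Bo], in the form for excellent $\mathbb Q$-algebras given in [Mu]. So $\widetilde{S\mathcal U}_{\mathcal X}$ and its closed fibre are Cohen–Macaulay.

(4) If $f^{-1}(0)$ is reduced at $[F]$, then $S\mathcal U_{\mathcal X}$ is normal there, since it is flat with normal generic fibre. Normality implies $\#\Sigma(F)=1$, by (2).

Suppose that $\#\Sigma(F)=1$. The locus of $R$ over which $\tilde Z\to R$ is not a closed immersion is closed and invariant. By Lemma 3.1, it misses the closed orbit of $F$. So its image in $\mathcal U_{\mathcal X}$ is closed and misses $[F]$. Under either hypothesis, taking invariants is exact. Hence $\widetilde{S\mathcal U}_{\mathcal X}\to\mathcal U_{\mathcal X}$ is a closed immersion near $[F]$, and $f^{-1}(0)$ is reduced there by (1). ∎

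**Corollary 3.5.** *Let $\operatorname{char}k=0$, and let $\mathcal L$ be a line bundle. The closed fibre of $\widetilde{S\mathcal U}_{\mathcal X}$ depends only on the polarized curve $X$, on $r$ and $L$, on the $m_e$, and on the tensors $dx_e\otimes dx_{\bar e}$ at the nodes. If every cycle of $\Gamma$ is a loop, it does not depend on the smoothing at all.*

*Proof.* The closed fibre corepresents the restriction of the functor to $k$-schemes. There, Definition 2.2 involves only $X$, $L$, the $m_e$, local generators of $L$, and the restrictions of the $x_e$ to $X$. By Corollary 2.6 the generators are irrelevant, and we may replace $(x_e,x_{\bar e})$ by $(wx_e,w^{-1}x_{\bar e})$ for any unit $w$. This proves the first assertion.

For a loop $e$, take $l_e=m_e$ and $l_{\bar e}=0$. Then $c=m_e(|\mu_e|-j_e)$, so modulo $t$ the equations do not involve $m_e$. Multiplying $x_e$ by $\alpha\in k^*$ multiplies $P_e$ by $\alpha$ and $u_e$ by $\alpha^{-j_e}$. This preserves (a) and the equations (b). ∎

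## §4 Reducedness of the closed fibre

In this section $\operatorname{char}k=0$. The group $\operatorname{Pic}^0(X)$ is an extension of $\operatorname{Pic}^0(\tilde X)$ by a torus with character group $H_1$. Up to sign, the extension is classified by $\gamma\mapsto\mathcal O(\sum\gamma_ep_e)$. Hence
$$\Lambda(X)=\operatorname{Hom}(\operatorname{Pic}^0(X),\mathbb G_m).$$
This group is zero if $X$ is of compact type. It is nonzero if some cycle of $\Gamma$ meets only rational components.

**Lemma 4.1.** *Suppose that $\Lambda(X)\ne0$. There is an integer $n_0$, depending only on $X$, with the following property. If $F$ is a family over $k$ with $n_e(F)\ge n_0$ for all $e$, then $\#\Sigma(F\otimes\xi)\ge2$ for some $\xi\in\operatorname{Pic}^0(X)$.*

*Proof.* Fix $0\ne\gamma\in\Lambda(X)$, and a bounded fundamental domain for $H_1$ in $H_1\otimes\mathbb R$.

We have $\sum_v\deg F_v=d-\sum_{\Gamma^+}n_e(F)$, and similarly for $L$. As $\Gamma$ is connected, there are integers $\kappa_e$ with
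$$\kappa_e+\kappa_{\bar e}=n_e(F)-n_e(L),\qquad\sum_{o(e)=v}\kappa_e=\deg L_v-\deg F_v.$$
The function $\kappa_e+\varepsilon_e/m_e-n_e(F)/2$ changes sign when $e$ is reversed. Let $\zeta$ be its orthogonal projection to $H_1\otimes\mathbb R$ for the form $\sum_{\Gamma^+} m_e\zeta_e\zeta'_e$. Then
$$s(\delta)=\sum_{e\in\delta}m_e\big(\zeta_e+n_e(F)/2\big).$$
By adding an element of $H_1$ to $\kappa$, we put $\zeta$ in the fundamental domain. If $n_0$ is large, all $s(\delta)$ are then positive, both for $\kappa$ and for $\kappa+\gamma$.

Finally, choose $\xi$ so that $F\otimes\xi$ satisfies (2.2) for $\kappa$. It then satisfies (2.2) for $\kappa+\gamma$ too, and Proposition 2.7 applies to both. ∎

**Lemma 4.2.** *Let $X$ be a stable curve and $n\ge0$. There is $r_0=r_0(X,n)$ with the following property. For all $r\ge r_0$, all $\chi$ and all polarizations, there is a stable sheaf $F$ of rank $r$ on each component, with $\chi(F)=\chi$ and $n_e(F)=n$ for all $e$.*

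*Proof.* Stability means $\chi(F')<\sum w_vr_v$ for proper nonzero subsheaves $F'$ of multirank $(r_v)$. Here the $w_v$ are determined by $\chi/r$ and the polarization, and $r\sum w_v=\chi$.

Let $g_v$ be the genus of $\tilde X_v$, let $d_v$ be the number of edges with origin $v$, and put $q=r-n$. Choose integers
$$\chi_v=rw_v+qd_v/2+\theta_v,\qquad|\theta_v|<1,\quad\sum\theta_v=0.$$
Consider bundles $E_v$ on $\tilde X_v$ of rank $r$ with $\chi(E_v)=\chi_v$, together with maps $E_{p_e}\oplus E_{p_{\bar e}}\to k^q$ $(e\in\Gamma^+)$ that are surjective on each summand. These data form a smooth irreducible stack. Let $\mathcal G$ be a nonempty quasi-compact open substack. The kernel $F$ of $\nu_*E\to\bigoplus k^q$ has $\chi(F)=\chi$ and $n_e(F)=n$.

Suppose that no such $F$ is stable. A subsheaf $F'$ violating stability generates subbundles $E'_v$, of ranks $r_v$ and Euler characteristics $\chi'_v$. The $r_v$ are not all $0$ and not all $r$. Let $q_e$ be the dimension of the image of $E'_{p_e}\oplus E'_{p_{\bar e}}$ in $k^q$, and put $s_e=r_{o(e)}+r_{o(\bar e)}$. All sums over $e$ below run over $\Gamma^+$. We have
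$$\sum w_vr_v\le\chi(F')\le\sum\chi'_v-\sum q_e.\tag{4.1}$$

Only finitely many types $(r_v,\chi'_v,q_e)$ occur on $\mathcal G$. So for one of them, the stack of points of $\mathcal G$ with compatible subbundles and subspaces of that type dominates $\mathcal G$. Its dimension minus $\dim\mathcal G$ is
$$\sum_v\chi\big(\mathcal Hom(E'_v,E_v/E'_v)\big)+\sum_eq_e(q-q_e)-\sum_es_e(q-q_e).$$
The three sums account for the subbundles, the subspaces and their compatibility. The map to $\mathcal G$ is representable, so this number is nonnegative. By Riemann–Roch,
$$r\sum\chi'_v\le\sum r_v\chi_v-\sum(g_v-1)r_v(r-r_v)-\sum(s_e-q_e)(q-q_e).$$
Substitute this in (4.1), multiplied by $r$. The terms involving $w_v$ cancel, and the edge $e$ contributes
$$-\tfrac12qs_e+q_e(s_e-n-q_e)\le-\tfrac12rs_e+\tfrac14s_e^2+\tfrac14n^2.$$
We obtain
$$\tfrac12\sum_v(2g_v-2+d_v)\,r_v(r-r_v)+\tfrac14\Delta\le\sum_v\theta_vr_v+\tfrac14n^2\,\#\Gamma^+,$$
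where $\Delta=\sum_e(r_{o(e)}-r_{o(\bar e)})^2$.

Since $\sum\theta_v=0$ and $\Gamma$ is connected, $\sum\theta_vr_v-\Delta/8$ is bounded above in terms of $\Gamma$. Since $X$ is stable, $2g_v-2+d_v\ge1$. Hence $\frac12\sum r_v(r-r_v)+\frac18\Delta$ is bounded in terms of $X$ and $n$. But it is at least $\min\{(r-1)/2,\ r^2/8\}$. This is a contradiction for large $r$. ∎

**Theorem 4.3.** *The fibre $f^{-1}(0)$ is reduced for all $r$ and all $\mathcal L_\eta$ if and only if $\operatorname{Hom}(\operatorname{Pic}^0(X),\mathbb G_m)=0$. More precisely, the following hold for every smoothing and every polarization.*

1. *If this group is zero, then $S\mathcal U_{\mathcal X}$ itself universally corepresents $S\mathcal U^\natural_{\mathcal X}$. It is normal with rational singularities, and $f^{-1}(0)$ is reduced, seminormal and Cohen–Macaulay.*
2. *Otherwise there is $r_0$, depending only on $X$, such that $f^{-1}(0)$ is non-reduced whenever $r\ge r_0$ and $d=r(g-1)$. If $X$ is stable, it is non-reduced for all $r\ge r_0$ and all $\mathcal L_\eta$.*

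*Proof.* If $\Lambda(X)=0$, then $\#\Sigma(F)\le1$ for all $F$, and Theorem 3.4 gives (1).

For (2), by Lemma 4.1 and Theorem 3.4, it suffices to find a polystable $F$ with all $n_e(F)\ge n_0$. If $d=r(g-1)$, take $\nu_*E^{\oplus r}$, where $E$ is a line bundle with Euler characteristic zero on each $\tilde X_v$. If $X$ is stable, use Lemma 4.2. ∎

For the curves of [S1] there are no cycles, and condition (1) of Proposition 2.7 follows from the degree. So we recover the description of the points by $(*)$. For irreducible curves the rank at which reducedness fails can be found exactly.

**Theorem 4.4.** *Let $X$ be irreducible with $\tilde X$ of positive genus, and let $r\ge2$. Then $f^{-1}(0)$ is reduced if and only if there is no $\gamma\ne0$ in $\Lambda(X)$ with*
$$|\gamma_e|\le r-2+n_e(L)\quad\text{for all }e.$$
*In particular, let $X$ have one node, with branches $p$ and $q$. Then $f^{-1}(0)$ is reduced if and only if the order of $\mathcal O(p-q)$, finite or infinite, exceeds $r-2$ when $L$ is invertible, or exceeds $r-1$ when it is not.*

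*Proof.* Every edge is a cycle. By Proposition 2.7, at a node where $L$ is free, either $n_e(F)=\kappa_e=0$ or $1\le\kappa_e\le n_e(F)-1$. At the other nodes $0<\varepsilon_e<m_e$, and the condition is $0\le\kappa_e\le n_e(F)-1$. So the difference of two elements of $\Sigma(F)$ satisfies the stated bounds.

Conversely, given such a $\gamma$, choose $\kappa$ with $\kappa_e+\kappa_{\bar e}=r-n_e(L)$ so that both $\kappa$ and $\kappa+\gamma$ lie in these ranges for $n_e(F)=r$. As $\tilde X$ has positive genus, it carries a polystable bundle $E$ of rank $r$ with determinant given by (2.2). Then $F=\nu_*E$ is polystable and $\#\Sigma(F)\ge2$. Now apply Theorem 3.4(4). ∎

When $L$ is invertible, $f^{-1}(0)$ is generically reduced by [S2, Theorem 1]. So in the non-reduced cases it has embedded points. Our last result shows that $f^{-1}(0)$ has in general no description in terms of $(X,L)$, in contrast with Corollary 3.5.

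**Theorem 4.5.** *Let $r\ge4$. Let $X$ be obtained from a smooth connected curve $\tilde X$ of genus at least $2$ by identifying points $p,q$ such that $\mathcal O(p-q)$ has order $r-2$. Then $X$ has two smoothings for which the fibres $f^{-1}(0)$, with $\mathcal L=\mathcal O$, are different subschemes of $\mathcal U_X$.*

Such curves exist for every $r\ge4$. For $r=4,5$, take two ramification points of a cyclic cover of $\mathbb P^1$ of degree $r-2$. For $r\ge6$, take two points on a coordinate line of the Fermat curve of degree $r-2$, whose gonality is $r-3$.

*Proof.* Let $E$ be a stable bundle on $\tilde X$ with $\det E=\mathcal O(-p-(r-1)q)$. Let $z\in R(k)$ represent the stable sheaf $F=\nu_*E$. Then $\Sigma(F)=\{(1,r-1),(r-1,1)\}$, so $Z$ has two formal branches $Z_1,Z_2$ at $z$. The matrices $P,Q$ of a frame over $\hat{\mathcal O}_{R,z}$ vanish at $z$. Write $m=m_e$.

Over an artinian ring with $t^m=0$, the condition $P=Q=0$ means that the family is a direct image $\nu_*E'$. The equations (b) are then trivial. Condition (a) says that $\det E'\cong\mathcal O(-\kappa_ep-\kappa_{\bar e}q)$, where $p,q$ now denote the two sections over the node. We compare the tangent vectors of the form $\nu_*E'$ in two smoothings.

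First let $m=1$. By (1.2), the local model of one branch is $\{Q=\operatorname{adj}P,\ \det P=t\}$, and the other has $P$ and $Q$ exchanged. So $Z_1$ and $Z_2$ are regular. In our frame these equations hold up to units. On $Z_1\cap Z_2$, the ideal $J$ of the entries of $P$ and $Q$ therefore satisfies $J\subset J^{r-1}$. Hence $J=0$ and $t=0$ there.

It follows that $W=Z_1\cap Z_2$ is the smooth locus of sheaves $\nu_*E'$ on $X$ with $\det E'$ constant. It is cut out in each $Z_i$ by $P=Q=0$. Since $Z_1$, $Z_2$ and $W$ are regular, $T_zZ=T_zZ_1+T_zZ_2$. Now $dQ$ vanishes on one summand and $dP$ on the other. So a tangent vector of $Z$ with $dP=dQ=0$ is tangent to $W$. Thus, if a first order deformation $\nu_*E'$ is tangent to $f^{-1}(0)$, then $\det E'$ is constant.

Next, the versal deformation space of $X$ is smooth, with the smoothing parameter as one coordinate. So there is a smoothing with $m=2$ which, modulo $t^2$, is obtained from the constant curve $\tilde X$ by gluing $p$ to a nonconstant section $q_t$ through $q$. Choose deformations $E_1,E_2$ of $E$ over $k[t]/t^2$ with
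$$\det E_1=\mathcal O(-p-(r-1)q_t),\qquad\det E_2=\mathcal O(-(r-1)p-q_t).$$
Both $\nu_*E_1$ and $\nu_*E_2$ give tangent vectors to $S\mathcal U_{\mathcal X}$ with $dt=1$. Their difference is tangent to $f^{-1}(0)$. It equals $\nu_*E'$, where $[E']=[E_1]-[E_2]$ in $H^1(\mathcal End\,E)$.

The determinant of $E'$ differs from the constant one by $\mathcal O((r-2)(q-q_t))$. This is nontrivial, because the Abel–Jacobi map is an immersion and $\operatorname{char}k=0$. So the two fibres have different tangent spaces at $[F]$. ∎
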